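\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\CONGEST}{\textsf{CONGEST}}
\newcommand{\LOCAL}{\textsf{LOCAL}}

\title{Polynomial Lower Bounds for Deterministic MIS of Power Graphs\\ using Small Messages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A maximal independent set (MIS) of the power graph $G^k$ can be computed in polylogarithmic time with randomness and small messages, and also deterministically with large messages. It has been open whether this is possible deterministically with small messages. We show that it is not: for every fixed $k\ge3$, deterministic \CONGEST{} algorithms need $\tilde\Omega(n^{1/9})$ rounds, even in networks of constant diameter. To our knowledge, no lower bound beyond polylogarithmic was known.

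The proof uses a marking step, resembling one in the network decomposition of Ghaffari and Portmann [DISC'19], in an adversary for multi-party protocols. The same adversary has two further consequences. The domination radius $k^2$ of the polylogarithmic-time ruling set algorithm of Maus, Peltonen, and Uitto [PODC'23] cannot be lowered to $5k/4-7$. Deterministic $(\Delta+1)$-coloring of cluster graphs needs $\tilde\Omega(n)$ rounds, on instances that Flin, Halld\'orsson, and Nolin color in $O(\log^* n)$ randomized rounds.
\end{abstract}

\section{Introduction}

We prove a polynomial lower bound for computing a maximal independent set of a power graph deterministically with small messages. We also obtain polynomial lower bounds for ruling sets and for symmetry breaking in cluster graphs.

Section~\ref{sec:background} describes the problem and what is known about it. Section~\ref{sec:results} states the results, and Section~\ref{sec:overview} explains the method and its origins.

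\paragraph{Model:} In the \CONGEST{} model \cite{Pel00}, the nodes of an $n$-node graph $G$ with maximum degree $\Delta$ communicate in synchronous rounds. In a round, each edge carries $O(\log n)$ bits in each direction. Local computation is free. Dropping the bound on the message size gives the \LOCAL{} model. Our lower bounds hold even if the identifiers are $1,\dots,n$ and each node knows $n$ and the identifiers of its neighbors.

\subsection{Symmetry Breaking on Power Graphs}\label{sec:background}

The power graph $G^k$ joins two nodes if their distance in $G$ is at most $k$. A \emph{$(k+1,r)$-ruling set} is a set of nodes with pairwise distances at least $k+1$ such that every node is within distance $r$ of the set. The case $r=k$ is an MIS of $G^k$. In all of these problems, communication takes place on $G$. Such sets are the standard choice of well-separated cluster centers, for example in network decomposition \cite{AGLP89} and in the shattering technique \cite{BEPS16,GP19}. Throughout the paper, $k$ is a constant.

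\paragraph{State of the Art---Randomized Algorithms:}
The classic MIS algorithm \cite{Lub86,ABI86} only asks each node whether its random number is the smallest in its neighborhood. It therefore runs on $G^k$ in $O(k\log n)$ rounds of \CONGEST{}. Maus, Peltonen, and Uitto \cite{MPU23} improved this to $\tilde O(k^2\log\Delta\log\log n+k^4\log^5\log n)$ rounds.

\paragraph{State of the Art---Deterministic Algorithms:}
In the \LOCAL{} model, an MIS of $G^k$ can be found in polylogarithmic time by the work of Rozho\v{n} and Ghaffari \cite{RG20}; see also \cite{GG24}. The same holds in \CONGEST{} for $k=1$ \cite{CPS17,RG20,FGGKR23}. Network decomposition, the main tool for such derandomizations, also extends to $G^k$ with small messages. Ghaffari and Portmann \cite{GP19} compute a decomposition of $G^k$ in $2^{O(\sqrt{\log n})}$ rounds, and \cite{RG20} does so in polylogarithmic time.

Despite this, the known deterministic \CONGEST{} algorithms for MIS of $G^k$ with $k\ge2$ take time polynomial in $\Delta$ or $n$. Direct simulation loses a factor of $\Delta^{k-1}$, and the algorithms of Barenboim and Goldenberg \cite{BG24} are polynomial in $\Delta$ as well. The closest result in polylogarithmic time is the $(k+1,k^2)$-ruling set algorithm of \cite{MPU23}, which leaves open whether radius $k$ can be reached. That paper also singles out, as a major open problem, the question of which problems can be derandomized in \CONGEST{}.

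\paragraph{State of the Art---Lower Bounds:}
Lower bounds from the \LOCAL{} model cannot exceed polylogarithmic for this problem. Polynomial \CONGEST{} lower bounds on power graphs are known for optimization problems \cite{BCMPP20} and for verifying distance-$k$ colorings \cite{FHN20}. They come from reductions that apply to randomized algorithms too, so there is no such reduction for MIS.

\subsection{Our Results}\label{sec:results}

\begin{theorem}\label{thm:main}
For every fixed $k\ge3$, any deterministic \CONGEST{} algorithm that computes an MIS of $G^k$ needs $\Omega\big((n/\log^5 n)^{1/9}\big)$ rounds, even in networks of diameter $O(k)$.
\end{theorem}

Thus randomness gives an exponential speedup for a problem that can be solved greedily and that has a polylogarithmic deterministic \LOCAL{} algorithm. Since the diameter is constant, giving the algorithm a network decomposition of $G^k$ for free does not help. We do not claim that the exponent $1/9$ is optimal, and the case $k=2$ remains open.

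\subsection*{Further Applications: Ruling Sets and Cluster Graphs}

\paragraph{Ruling Sets:}
For large $k$, the problem stays hard when the domination radius is relaxed by a constant factor. We prove the following in Appendix~\ref{app:ruling}. Radii between $5k/4$ and $k^2$ remain open.

\begin{theorem}\label{thm:ruling}
For all fixed integers $k\le r\le 5k/4-7$, any deterministic \CONGEST{} algorithm that computes a $(k+1,r)$-ruling set needs $\tilde\Omega(n^{1/11})$ rounds.
\end{theorem}

\paragraph{Cluster Graphs:}
Suppose that the network is partitioned into connected clusters. The \emph{cluster graph} has one vertex per cluster, and two clusters are adjacent if some edge joins them. For clusters of constant diameter, the classic randomized algorithm finds an MIS of the cluster graph in $O(\log n)$ rounds. Let $\Delta_c$ be the maximum degree of the cluster graph. Flin, Halld\'orsson, and Nolin \cite{FHN24} color it with $\Delta_c+1$ colors in $O(\log^7\log n)$ randomized rounds, and in $O(\log^*n)$ rounds if $\Delta_c=\Omega(\log^{21}n)$. Appendix~\ref{app:cluster} shows that none of this can be derandomized.

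\begin{theorem}\label{thm:cluster}
Even if every cluster is a star, deterministic \CONGEST{} algorithms need
\begin{enumerate}[(i)]
\item $\tilde\Omega(n^{1/6})$ rounds to compute an MIS of the cluster graph, and
\item $\Omega(n/\log^5n)$ rounds to color it with colors from $\{1,\dots,C\Delta_c\}$, for any fixed integer $C\ge2$, even if $\Delta_c$ is known.
\end{enumerate}
\end{theorem}

\subsection{Method Overview and Comparison with Prior Approaches}\label{sec:overview}

Two nodes that are adjacent in $G^k$ may be joined by one short path or by many. Counting paths is easy, but it says little about the number of neighbors. We model this by a game in which several players hold overlapping edge sets. We show that no short deterministic protocol can tell whether the union of these sets has small maximum degree or is covered by a few cliques. In the first case every MIS is large, and in the second every MIS is small.

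\paragraph{Marking:}
Our marking step resembles the way Ghaffari and Portmann \cite{GP19} explore $G^k$ with small messages. Each cluster learns about at most $2d$ neighbors. One cluster may still become known to very many others, but by counting, only few clusters become known to more than $4d^2$. These are \emph{marked}, taken out, and handled separately. All remaining clusters carry a small load.

We apply a similar step to an arbitrary protocol, with the load of a vertex measured in bits. The players start with independent random graphs whose union is complete. Once a player has revealed more than $\theta$ bits about the edges at a vertex, we mark that vertex. Since communication is limited, few vertices get marked. At the time of marking, little enough is known that we can redraw the edges at this vertex so that the players' edges mostly fall into one common sparse set. A protocol that examines a vertex therefore finds that it has low degree.

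It remains to stop the protocol from collecting a large independent set among the marked vertices. For this we use two teams of players that speak in turns. The vertices first marked while one team speaks are kept as a clique by the other team. Each turn then contributes at most one vertex to an independent set.

\paragraph{Related Techniques:}
That overlaps defeat deterministic counting goes back to the lower bound of Alon, Matias, and Szegedy \cite{AMS99} for distinct elements. Assadi, Chen, and Sun \cite{ACS22} and Ye \cite{Ye25} use adaptive adversaries on random graphs against deterministic one-pass streaming algorithms for coloring and independent sets. In their games each player speaks once, while we need polynomially many turns. Measuring information about one block given all other blocks, and projecting the block away when this gets large, is the thickness argument of Raz and McKenzie \cite{RM99}. Our redrawing step is a coordinate-by-coordinate coupling in the style of Marton \cite{Mar96}, and its guarantee is close to the one-sided inequalities of Talagrand \cite{Tal95}. The simulation of a network by many players follows Efron, Grossman, and Khoury \cite{EGK20}.

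\paragraph{From the Game to Power Graphs:}
An edge held by a player becomes a path of length $k$ between two terminals. The inner nodes of these paths may join the MIS too, and could dominate all terminals. We prevent this by adding a fixed graph, the \emph{frame}. With it, an MIS contains at most $k+2$ non-terminals, and each of them dominates only a small fraction of the terminals.

\subsection{Mathematical Notation}

We write $[m]=\{1,\dots,m\}$ and $\log=\log_2$, and $\tilde\Omega$ hides polylogarithmic factors. A \emph{pair} is a two-element subset of $[m]$. The game has \emph{vertices} and the network has \emph{nodes}. For a parameter $p$, let $\mu$ be the distribution of a set that contains each pair independently with probability $p$. For sets $E$ and $y$, let $\mu_E(y)=p^{|E\cap y|}(1-p)^{|E\setminus y|}$.

\section{A Marking Adversary}\label{sec:game}

The game has two teams of $q$ players each. Player $i$ holds a set $F_i$ of pairs, and these sets may overlap. The \emph{union graph} has vertex set $[m]$ and edge set $\bigcup_iF_i$. In a \emph{protocol with $R$ phases}, the players write bits on a common blackboard. Only the first team writes in odd phases, and only the second team in even phases. The length of each phase and the writer of each bit are fixed in advance. Each bit is a function of the writer's input and the earlier bits. The sequence of all bits is the \emph{transcript}.

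\begin{theorem}\label{thm:game}
There is a constant $\kappa>0$ such that the following holds for all sufficiently large $m$. Let $m^{-1/4}\le\eps\le1$, $q=\lceil192\ln(m)/\eps\rceil$, and $R\le m$. Consider a protocol with $R$ phases in which each player writes at most $s\le\kappa\eps^4m^2/\log^3m$ bits in total. Then there are two inputs with the same transcript, whose union graphs $H$ and $H'$ satisfy:
\begin{enumerate}[(i)]
\item $[m]$ can be partitioned into at most $R+1$ cliques of $H$, one of which has at least $0.9m$ vertices.
\item $H'$ has maximum degree at most $\eps m$.
\end{enumerate}
\end{theorem}

We use the parameters
\[
p=\frac{\eps}{64},\qquad \theta=\frac{\eps m}{10q},\qquad c=\lceil15\log m\rceil .
\]
Here $\theta=\Theta(\eps^2m/\log m)$ and $cq=\Theta(\log^2(m)/\eps)$. Hence, for small $\kappa$ and large $m$,
\begin{equation}\label{eq:params}
\theta\ge2c(q+1)\ge12c\qquad\text{and}\qquad s\le\frac{\theta^2}{10c}.
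\end{equation}

\subsection{Sampling with Shared Thresholds}

Let $\nu$ be a distribution on the subsets of a finite set $J$. For $E\subseteq J$ and $y$ in the support of $\nu$, define the \emph{exposure}
\[
\xi_\nu(E,y)=\log\frac{\Pr_{Y\sim\nu}[\,Y\cap E=y\cap E\mid Y\setminus E=y\setminus E\,]}{\mu_E(y)}.
\]
Let $U=(U_e)_{e\in J}$ be independent uniform \emph{thresholds} in $[0,1)$. We construct a set $Y_\nu(U)$ by going through $J$ in a fixed order. We include $e$ if $U_e<\pi_e$, where $\pi_e$ is the probability under $\nu$ of containing $e$, given the earlier decisions. The result has distribution $\nu$ and always lies in its support. Let $W(U)=\{e:U_e<8p\}$. This set does not depend on $\nu$.

\begin{lemma}\label{lem:sample}
Let $E\subseteq J$ and $Y=Y_\nu(U)$. With probability at least $1-2^{1-c}$,
\[
|(Y\cap E)\setminus W(U)|\le\xi_\nu(E,Y)+3c .
\]
\end{lemma}

\begin{proof}
Let $N$ be the number of $e\in Y\cap E$ with $\pi_e>8p$. The left-hand side is at most $N$. For $y\subseteq J$, let
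\[
Q(y)=\prod_{e\in E\cap y}\pi_e\prod_{e\in E\setminus y}(1-\pi_e),
\]
where $\pi_e$ is evaluated along $y$ and is set to $0$ after an impossible prefix.

The quantity $\sqrt{2^N\mu_E(Y)/Q(Y)}$ is a product with one factor for each $e\in E$. Condition on the decisions before $e$. If $\pi_e\le8p$, the factor of $e$ has expectation $\sqrt{p\pi_e}+\sqrt{(1-p)(1-\pi_e)}\le1$. Otherwise its expectation is
\[
\sqrt{2p\pi_e}+\sqrt{(1-p)(1-\pi_e)}\le\pi_e/2+(1-\pi_e/2)=1 .
\]
So the product has expectation at most $1$. By Markov's inequality, $N\le\log(Q(Y)/\mu_E(Y))+2c$ except with probability $2^{-c}$.

For fixed $y\setminus E$, the values $Q(y)$ sum to $1$ over the choices of $y\cap E$. Hence the ratio of $Q(Y)$ to the conditional probability of $Y\cap E$ given $Y\setminus E$ has expectation at most $1$. Thus $\log(Q(Y)/\mu_E(Y))\le\xi_\nu(E,Y)+c$ except with probability $2^{-c}$.
\end{proof}

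\subsection{The Adversary}

\paragraph{Overall Structure:}
The adversary is a random process that writes a transcript bit by bit. Each player $i$ receives a hidden sample $X_i\sim\mu$, independently of the others. The samples never change. Besides protocol bits, the players write \emph{reports}, which the protocol does not see. At certain steps, fresh thresholds are revealed and some \emph{tests} are made. If a test fails, the process aborts. The \emph{history} consists of the bits written, the thresholds revealed, and the fact that all tests so far were passed.

Each team has a set of \emph{marked} vertices, initially empty, and a set $L$ of \emph{live} pairs, initially all pairs. There is also a common set of \emph{protected} pairs, initially empty. The \emph{row} $E_u$ of an unmarked vertex $u$ is the set of live, unprotected pairs that contain $u$. When we discuss a player, these notions refer to that player's team. They are all determined by the history, and both $L$ and the rows only shrink.

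Let $\A_i$ be the set of values of $X_i$ for which player $i$ would have written the same bits and passed the same tests. What player $i$ does will depend only on $X_i$ and the history. So, given the history, $X_i$ is distributed as $\mu$ conditioned on $\A_i$. Let $\nu_i$ be the resulting distribution of $X_i\cap L$. The \emph{exposure of $u$ at player $i$} is
\[
\xi_{i,u}=\xi_{\nu_i}(E_u,X_i\cap L).
\]
Initially, all exposures are $0$.

\paragraph{Invariants:}
For each player we maintain a map $\Phi_i$, determined by the history, that extends each $x$ in the support of $\nu_i$ to a full input. Initially it is the identity. For every such $x$:
\begin{enumerate}[(A)]
\item $\Phi_i(x)\cap L=x$.
\item Each protocol bit written by player $i$ so far is the one prescribed for the input $\Phi_i(x)$ and the preceding protocol bits.
\item For each marked vertex $u$, the input $\Phi_i(x)$ contains at most $2\theta$ pairs of $E_u^*\setminus W_u$. Here $E_u^*$ is the row of $u$ when it was marked, and $W_u$ is a set of at most $16pm$ pairs that is common to the team.
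\end{enumerate}

\paragraph{Writing a bit and reporting:}
When player $i$ is scheduled, it writes the protocol bit prescribed for $\Phi_i(X_i\cap L)$. It then makes a report. If some unmarked vertex $u$ has $\xi_{i,u}>\theta$, it writes $1$ followed by the $\lceil\log m\rceil$-bit name of the smallest such $u$. This takes at most $c$ bits. Its team then marks $u$, and player $i$ reports again. If there is no such vertex, it writes $0$ and the protocol continues.

\paragraph{Marking a vertex $u$:}
Reveal fresh thresholds $U$ on $E_u$, shared by the team. Let $W_u=W(U)$ and $L'=L\setminus E_u$. Consider a player $i$ of the team and a possible value $x$ of $X_i\cap L'$. Let $\nu_{i,x}$ be the distribution of $X_i\cap E_u$ given the history and $X_i\cap L'=x$, and let $y_i(x)=Y_{\nu_{i,x}}(U)$. We test that
\[
|W_u|\le16pm\qquad\text{and}\qquad|y_i(X_i\cap L')\setminus W_u|\le2\theta\quad\text{for each $i$ in the team.}
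\]
Then $L'$ becomes the live set, and $\Phi_i$ is replaced by the map $x\mapsto\Phi_i(x\cup y_i(x))$.

\paragraph{Ending a phase:}
Let $M_j$ be the set of vertices that were marked in phase $j$ and had not been marked by either team before. At the end of phase $j$, all pairs inside $M_j$ become protected.

\paragraph{The final step:}
After phase $R$, each team draws fresh shared thresholds $U$ on its live set. Each of its players sets $Y_i=Y_{\nu_i}(U)$. For each of its players $i$ and each vertex $u$ that it has not marked, we test that
\[
|W(U)\cap E_u|\le16pm\qquad\text{and}\qquad|(Y_i\cap E_u)\setminus W(U)|\le2\theta .
\]
This step leaves $L$, $\nu_i$, and $\Phi_i$ as they are.

\paragraph{Checking the invariants:}
Writing a bit restricts the support of $\nu_i$ to the values that produce this bit, which preserves all three invariants. In a marking step, $x\cup y_i(x)$ lies in the old support. So each value of the new map is a value of the old map, which gives (A), (B), and (C) for the vertices marked earlier. By (A), this value meets $E_u$ in $y_i(x)$. The new support contains only those $x$ that pass the test, which gives (C) for $u$. Protecting pairs affects no invariant.

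\subsection{Analysis}

Count each protocol bit, report, marking, and end of a phase as one step. There are at most $4qs+4m+R<m^3$ such steps. \emph{Time $t$ is reached} if $t$ of them are completed without an abort. Let $\ell_i(t)$ be the number of bits, including reports, that player $i$ has written by time $t$. Let $\Lambda_i(t)$ be the sum, over the vertices $u$ marked by its team so far, of the value of $\xi_{i,u}$ just before $u$ was marked.

It is useful to rewrite the exposure. For sets of pairs $x$ and $J$, let
\[
\rho_i(x,J)=\Pr_{Z\sim\mu}[\,Z\in\A_i\mid Z\cap J=x\cap J\,].
\]
By Bayes' rule,
\begin{equation}\label{eq:bayes}
2^{\xi_{i,u}}=\frac{\rho_i(X_i,L)}{\rho_i(X_i,L\setminus E_u)}.
\end{equation}
Each bit that player $i$ writes is a function of $X_i\cap L$ and the history. Writing it leaves the numerator unchanged and cannot increase the denominator. In particular, \emph{a report never lowers an exposure}. The test in a marking step depends on $X_i$ only through $X_i\cap L'$, so marking $u$ divides $\rho_i(X_i,L)$ by exactly $2^{\xi_{i,u}}$. Therefore, at time $t$,
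\begin{equation}\label{eq:telescope}
\rho_i(X_i,L)=2^{-\Lambda_i(t)}.
\end{equation}

\begin{lemma}\label{lem:typical}
With probability at least $1-3m^{-7}$, the following hold for all players $i$, all times $t_0\le t$ that are reached, and all vertices $u$ that are unmarked at time $t$:
\begin{enumerate}[(P1)]
\item $\xi_{i,u}(t)\ge-c$.
\item $\Lambda_i(t)\le\ell_i(t)+c$.
\item $\xi_{i,u}(t)\le\xi_{i,u}(t_0)+\ell_i(t)-\ell_i(t_0)+c$.
\end{enumerate}
\end{lemma}

\begin{proof}
There are at most $3m^8$ inequalities, so it suffices to show that each fails with probability at most $2^{-c}\le m^{-15}$. Fix $i,u,t_0,t$. Also fix all thresholds and the samples of all other players, and drop the index $i$. Expectations below are over $X\sim\mu$.

The process is now determined by $X$. A possible history $\sigma$ at time $t$ occurs exactly when $X$ lies in its set $\A_\sigma$, and these sets are disjoint. Two different histories at time $t$ first differ in a bit written by our player. So the strings written by this player form a prefix-free set, and Kraft's inequality gives
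\begin{equation}\label{eq:kraft}
\sum_{\sigma\text{ extending }\sigma_0}2^{-(\ell(\sigma)-\ell(\sigma_0))}\le1
\end{equation}
for each history $\sigma_0$ at an earlier time. Moreover, if $f\ge0$ depends only on $X\cap J$, then conditioning on $X\cap J$ shows that
\begin{equation}\label{eq:cancel}
\E\left[\one_{\A_\sigma}(X)\,\frac{f(X)}{\rho_\sigma(X,J)}\right]\le\E[f(X)].
\end{equation}

\emph{Property (P1).} Let $u$ be unmarked in $\sigma$. By \eqref{eq:bayes} and \eqref{eq:cancel},
\[
\E[\one_{\A_\sigma}2^{-\xi_u}]\le\E[\rho_\sigma(X,L\setminus E_u)]=\mu(\A_\sigma).
\]
The sum over $\sigma$ is at most $1$, and Markov's inequality applies.

\emph{Property (P2).} By \eqref{eq:telescope} and \eqref{eq:cancel}, $\E[\one_{\A_\sigma}2^{\Lambda}]\le1$. Multiply by $2^{-\ell(\sigma)}$, sum using \eqref{eq:kraft}, and apply Markov's inequality.

\emph{Property (P3).} Let $\sigma$ extend a history $\sigma_0$ at time $t_0$, with $u$ unmarked in $\sigma$. Let $L\subseteq L_0$ be their live sets and $E\subseteq E_0$ their rows of $u$. Put $\varphi(x)=\rho_\sigma(x,L)/\rho_\sigma(x,L\setminus E)$, with $0/0=0$. Then
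\begin{align*}
\E\big[\one_{\A_\sigma}2^{\xi_u(t)-\xi_u(t_0)}\big]
&\le\E\left[\one_{\A_{\sigma_0}}\frac{\varphi(X)\,\rho_{\sigma_0}(X,L_0\setminus E_0)}{\rho_{\sigma_0}(X,L_0)}\right]\\
&\le\E\big[\varphi(X)\,\rho_{\sigma_0}(X,L_0\setminus E_0)\big]\ \le\ \mu(\A_{\sigma_0}).
\end{align*}
The first step uses $\A_\sigma\subseteq\A_{\sigma_0}$, and the second is \eqref{eq:cancel} with $J=L_0$. For the third, average over $X\cap E$ first. The function $\varphi$ averages to at most $1$, and the other factor does not depend on $X\cap E$. Now multiply by $2^{-(\ell(\sigma)-\ell(\sigma_0))}$ and sum over $\sigma$ and then over $\sigma_0$. By \eqref{eq:kraft} the total is at most $1$, and Markov's inequality applies again.
\end{proof}

Call a run \emph{typical} if it satisfies (P1)--(P3). The next lemma is the counting step.

\begin{lemma}\label{lem:few}
At every time reached in a typical run, each player has caused at most $\theta/(2c)$ markings, and $\xi_{i,u}\le2\theta-3c$ for every player $i$ and every unmarked vertex $u$.
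\end{lemma}

\begin{proof}
Fix a time $t$ and a team. Let $i$ be a player of this team who has caused the most completed markings, say $K$. Each of these contributes more than $\theta$ to $\Lambda_i(t)$, because reports do not lower exposures. The team has made at most $qK$ other markings, and each contributes at least $-c$ by (P1). Player $i$ has written at most $s$ protocol bits, at most $s$ reports of $0$, and at most $K+1$ other reports. By (P2),
\[
\theta K-cqK\le2s+c(K+1)+c .
\]
With \eqref{eq:params}, this gives $K\le(4s+4c)/\theta\le\theta/(2c)$.

Now let $i$ be any player and $u$ an unmarked vertex. Let $t_0$ be the time just before the last report of $0$ by player $i$, or $t_0=0$ if there was none. Then $\xi_{i,u}(t_0)\le\theta$. Since then, player $i$ has written at most one report of $0$, at most one protocol bit, and at most $\theta/(2c)+1$ other reports. By (P3) and $\theta\ge12c$,
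\[
\xi_{i,u}(t)\le\theta+(2+\theta/2+c)+c\le2\theta-3c.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:tests}
With probability $1-O(m^{-2})$, all tests are passed.
\end{lemma}

\begin{proof}
The intersection of $W(U)$ with a row has a binomial size with mean at most $8pm$. It exceeds $16pm$ with probability at most $e^{-8pm/3}$. There are at most $2m$ such tests and $pm\ge m^{3/4}/64$, so their contribution is negligible.

For the other tests, fix $t$, $i$, and $u$. Let $\mathcal T$ be the event that time $t$ is reached and the next step tests the row of $u$ for player $i$. This event is determined by the history at time $t$. Let $Z$ be the redrawn live set of the player. That is, $Z=x\cup y_i(x)$ with $x=X_i\cap L'$ in a marking step, and $Z=Y_i$ in the final step.

Given the history at time $t$, both $Z$ and $X_i\cap L$ have distribution $\nu_i$. By Lemmas~\ref{lem:typical} and~\ref{lem:few},
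\[
\Pr[\mathcal T\text{ and }\xi_{\nu_i}(E_u,Z)>2\theta-3c]=\Pr[\mathcal T\text{ and }\xi_{i,u}(t)>2\theta-3c]\le3m^{-7}.
\]
By Lemma~\ref{lem:sample}, the tested quantity exceeds $\xi_{\nu_i}(E_u,Z)+3c$ with probability at most $2^{1-c}$. In a marking step we apply that lemma to $\nu_{i,x}$, using $\xi_{\nu_{i,x}}(E_u,y)=\xi_{\nu_i}(E_u,x\cup y)$. A union bound over the at most $m^5$ triples $(t,i,u)$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:game}]
The samples of one team all miss a given pair with probability $(1-p)^q\le m^{-3}$. Together with Lemmas~\ref{lem:typical} and~\ref{lem:tests}, this shows that there is a typical run that passes all tests and in which the samples of each team cover all pairs. Fix such a run, and define
\[
F_i=\Phi_i(X_i\cap L)\qquad\text{and}\qquad F_i'=\Phi_i(Y_i)
\]
using the final state. By invariant (B), both inputs produce the transcript written in this run. Let $M=M_1\cup\dots\cup M_R$. By Lemma~\ref{lem:few}, $|M|\le q\theta=\eps m/10$.

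\paragraph{Cliques in $H$:}
Suppose that a pair is still live for one of the teams at the end. It lies in the sample $X_i$ of some player of that team, and so in $F_i$ by invariant (A). Hence it is an edge of $H$.

A pair stops being live for a team only when that team marks one of its endpoints. So $[m]\setminus M$ is a clique, and it has at least $0.9m$ vertices. Next, consider the team that is silent in phase $j$. By the end of that phase it has marked no vertex of $M_j$. All pairs inside $M_j$ are therefore live for this team when they become protected, and they stay live from then on. So $M_j$ is a clique as well.

\paragraph{Degrees in $H'$:}
Fix a vertex $u$ and a team. Let $E$ be $E_u^*$ if the team marked $u$, and the final row of $u$ otherwise. If a pair $\{u,w\}$ is not in $E$, then it was protected or $w$ was marked. In both cases $w\in M$. Inside $E$, the inputs $F_i'$ of the team together contain at most $16pm+2q\theta$ pairs, by invariant (C) or by the final test. Summing over both teams, the degree of $u$ is at most
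\[
|M|+32pm+4q\theta\le32pm+5q\theta=\eps m.\qedhere
\]
\end{proof}

\section{Implications on MIS of Power Graphs}\label{sec:mis}

We now prove Theorem~\ref{thm:main}. All our reductions use families of networks of the following form. The nodes and their identifiers are fixed. Each node is either \emph{public} or owned by one player, and nodes of different players are never adjacent. The edges among the nodes of player $i$ depend only on $F_i$. All other edges are fixed. The \emph{width} is the largest number of edges between one player and the public nodes.

\begin{lemma}\label{lem:simulate}
A deterministic $T$-round \CONGEST{} algorithm on a family of width $w$ yields a protocol with $2T$ phases in which each player writes $O(Tw\log n)$ bits. The transcript determines the outputs of the public nodes, and each player knows the outputs of its own nodes.
\end{lemma}

\begin{proof}
Each round takes one phase per team. Each player writes the messages that its nodes send to public nodes, encoded with a fixed length. By induction on the rounds, the blackboard determines the states of the public nodes and the messages they send. Each player can therefore keep simulating its own nodes.
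\end{proof}

\subsection{The Network}

Fix $k\ge3$ and a divisor $g\ge2$ of $m$. The network consists of \emph{terminals} and \emph{helpers}. Each helper has a \emph{label} $h:[g]\to\{0,\dots,k\}$, which we use to bound its distance from the terminals. Operations on labels are coordinatewise, and $\one_\gamma$ is the indicator of $\gamma\in[g]$.

\paragraph{Terminals:}
The terminals are the elements of $[m]$. They are public. We split them into groups $V_1,\dots,V_g$ of equal size and make each group a clique.

\paragraph{Legs:}
For each player $i$, terminal $a\in V_\alpha$, and index $\beta\ne\alpha$, we attach to $a$ a path of helpers owned by player $i$, called the leg $(i,a,\beta)$. It has one node if $\alpha<\beta$ and $k-2$ nodes if $\alpha>\beta$. Its $j$-th node, counted from $a$, has the label
\[
h(\alpha)=k+1-j,\qquad h(\beta)=j+1,\qquad h=0\text{ elsewhere}.
\]
If $\{a,b\}\in F_i$ with $a\in V_\alpha$, $b\in V_\beta$, and $\alpha\ne\beta$, we join the last nodes of the legs $(i,a,\beta)$ and $(i,b,\alpha)$. This creates a path of length $k$ from $a$ to $b$.

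\paragraph{Frame:}
There is one public helper for each label $h$ that has at most four nonzero entries and satisfies $h(\alpha)+h(\beta)\le k$ for all $\alpha\ne\beta$. We identify these \emph{frame nodes} with their labels. Two of them are adjacent if they differ by at most $1$ in each coordinate. A leg node with label $h$ is adjacent to $\max(h-1,\one_\gamma)$ for each $\gamma\in[g]$. These are frame nodes, since the two nonzero entries of $h$ lie between $2$ and $k$ and sum to $k+2$.

\medskip
The network has $n=O(qmg+g^4)$ nodes and width $O(mg^2)$. Every node is within distance $k+2$ of the all-zero frame node, so the diameter is $O(k)$.

\begin{lemma}\label{lem:far}
Two terminals from different groups are within distance $k$ if and only if they are adjacent in the union graph. Each helper is within distance $k$ of terminals from at most four groups.
\end{lemma}

\begin{proof}
The labels of adjacent helpers differ by at most $1$ in each coordinate. This includes the edges that join two legs, where the nonzero entries are $(k,2)$ and $(k-1,3)$. A helper adjacent to a terminal of $V_\alpha$ has $h(\alpha)=k$. So if a helper is joined to a terminal of $V_\alpha$ by a path of length $j$ that contains no other terminal, then
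\begin{equation}\label{eq:label}
h(\alpha)\ge k+1-j .
\end{equation}

Consider a path of length $\ell\le k$ from $a\in V_\alpha$ to $b\in V_\beta$, where $\alpha<\beta$ and all inner nodes are helpers. It has at least one inner node, and by \eqref{eq:label} each inner node has $h(\alpha)+h(\beta)\ge2k+2-\ell$. No label has such a sum above $k+2$. Hence $\ell=k$, all inner nodes are leg nodes, and the $j$-th one has $h(\alpha)=k+1-j$ and $h(\beta)=j+1$. The path must therefore enter a one-node leg $(i,a,\beta)$, cross to another leg of player $i$, and follow that leg to $b$. So $\{a,b\}\in F_i$.

Every path between different groups contains a subpath between different groups whose inner nodes are helpers. This proves the first claim, and shows that different groups are at distance at least $k$.

Finally, take a path of length at most $k$ from a helper with label $h$ to a terminal of $V_\beta$. The first terminal on it is at distance less than $k$ from $V_\beta$, so it lies in $V_\beta$. By \eqref{eq:label}, $h(\beta)\ge1$. This holds for at most four indices $\beta$.
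\end{proof}

\begin{lemma}\label{lem:close}
An independent set of $G^k$ contains at most $k+2$ helpers.
\end{lemma}

\begin{proof}
We split the helpers into $k+2$ classes. One class consists of all leg nodes. The frame nodes are classified by their largest entry $\eta\in\{0,\dots,k\}$. We show that two helpers of the same class are within distance $k$. Let $h$ and $h'$ be their labels, and define
\[
f_t=\max\big(h-t,\ h'-(k-t),\ 0\big)\qquad\text{for }t=0,\dots,k .
\]
Then $f_0=h$ and $f_k=h'$, and consecutive functions differ by at most $1$ in each coordinate.

Let $1\le t\le k-1$. Two positive entries of $f_t$ that both come from $h$, or both from $h'$, sum to at most $(k+2)-2$. One entry from each sums to at most $(k-t)+t$. So $f_t$ is a frame node provided that it has at most four nonzero entries.

For two leg nodes this is clear. Also, $h'$ has at most one entry equal to $k$, because $2k>k+2$. So $f_1=\max(h-1,\one_\gamma)$ for some $\gamma$. (If $h'$ has no such entry, take any $\gamma$ with $h(\gamma)>0$.) Thus $f_1$ is adjacent to the first leg node, and by symmetry $f_{k-1}$ is adjacent to the second.

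Now take two frame nodes with largest entry $\eta$. If $\eta\le\max(t,k-t)$, then one of $h,h'$ contributes no positive entry to $f_t$. Otherwise, in each of the two labels, all entries but one are at most $k-\eta<\min(t,k-t)$, and $f_t$ has at most two nonzero entries. In both cases $f_t$ is a frame node.

In all cases, $f_1,\dots,f_{k-1}$ give a walk of length at most $k$ between the two helpers.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
Let $T$ be large, and set
\[
R=2T,\qquad\eps=\frac1{4T+4},\qquad g=4T+8k+18 .
\]
Let $m$ be the smallest multiple of $g$ that is at least $C_0T^7\log^4T$, for a large constant $C_0$. Take $q=O(T\log T)$ as in Theorem~\ref{thm:game}. Then $n=O(T^9\log^5T)$, so it suffices to rule out $T$-round algorithms on this family.

Suppose that there is such an algorithm. In the protocol of Lemma~\ref{lem:simulate}, each player writes $O(Tmg^2\log n)=O(mT^3\log T)$ bits. This is at most $\kappa\eps^4m^2/\log^3m$ if $C_0$ is large enough. Theorem~\ref{thm:game} gives two inputs with the same transcript and with union graphs $H$ and $H'$. The terminals are public, so the algorithm selects the same set $S$ of terminals on both inputs.

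In the first network, terminals that are adjacent in $H$ are within distance $k$. So $S$ contains at most one terminal from each clique, and $|S|\le2T+1$.

In the second network, Lemma~\ref{lem:far} shows that each terminal of $S$ dominates at most $\eps m+m/g$ terminals. By Lemma~\ref{lem:close}, at most $k+2$ helpers are selected, and each dominates at most $4m/g$ terminals. The number of dominated terminals is thus at most
\[
(2T+1)\eps m+(2T+4k+9)\frac mg<\frac m2+\frac m2 .
\]
So the output on the second network is not maximal, a contradiction.
\end{proof}

\begin{remark}
To obtain every large value of $n$, add copies of the all-zero frame node. This affects neither Lemma~\ref{lem:far} nor Lemma~\ref{lem:close}. In the appendices, one can add leaves at a terminal for the same purpose.
\end{remark}

\appendix

\section{Ruling Sets}\label{app:ruling}

In both appendices, the first player adds a fixed Hamiltonian path on $[m]$ to its input before the network is built. This keeps the network connected, preserves the cliques of $H$, and raises the degrees of $H'$ to at most $\eps m+2$.

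\begin{proof}[Proof of Theorem~\ref{thm:ruling}]
Let $j=\lfloor(k-5)/4\rfloor$. The assumption on $r$ forces $k\ge28$. We have $4j+5\le k$ and $5j+4\ge5k/4-6>r$.

\paragraph{The network:}
Each $a\in[m]$ is a public terminal, and we attach to it a public path of $j+1$ nodes, its \emph{tail}. Each player $i$ owns a \emph{port} $(i,a)$ adjacent to $a$. For each $b\ne a$, it also owns a leg $(i,a,b)$ of $j$ nodes attached to this port. If $\{a,b\}\in F_i$, we join the last nodes of the legs $(i,a,b)$ and $(i,b,a)$. This creates a \emph{route} of length $2j+1$ between two ports.

The \emph{core} of $a$ consists of $a$, its tail, and its ports. The \emph{territory} of $a$ consists of its core and the legs at its ports. A node in the core of $a$ has the \emph{anchor} $a$. A node on a leg $(i,a,b)$ has the two anchors $a$ and $b$. The family has width $m$ and $n=O(qm^2)$ nodes.

\paragraph{The protocol:}
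Simulate a $T$-round algorithm by Lemma~\ref{lem:simulate}. In two more phases, each player writes the set of anchors of its selected nodes, using $m$ bits. The transcript now determines the set $S$ of anchors of all selected nodes.

Set $R=2T+2$, $\eps=1/(4R+4)$, and $m=\lceil C_0T^5\log^4T\rceil$ for a large constant $C_0$. Each player writes $O(Tm\log T)$ bits, so Theorem~\ref{thm:game} applies. Also, $n=O(T^{11}\log^9T)$.

\paragraph{The contradiction:}
Each node is within distance $j+1$ of the terminal of its territory. Terminals adjacent in $H$ are within distance $2j+3$. So in the first network, any two nodes in the territories of one clique are within distance $4j+5\le k$. At most $R+1$ nodes are selected, and $|S|\le2R+2$.

Since $(2R+2)(\eps m+3)<m$, some terminal $w$ is neither in $S$ nor adjacent to $S$ in $H'$. In the second network, consider a path from a selected node to the end of the tail of $w$. The first core it meets belongs to an anchor of that node. It must then traverse at least two whole routes to reach a port of $w$, and $j+2$ further edges after that. Its length is at least $2(2j+1)+j+2=5j+4>r$. So the output is not a $(k+1,r)$-ruling set.
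\end{proof}

\section{Cluster Graphs}\label{app:cluster}

\begin{proof}[Proof of Theorem~\ref{thm:cluster}]
The cluster of $a\in[m]$ is a star with a public center $a$ and one leaf $(i,a)$ owned by each player $i$. We join $(i,a)$ and $(i,b)$ if $\{a,b\}\in F_i$. The cluster graph is then the union graph. The family has width $m$ and $(2q+1)m$ nodes. The output of a cluster is known to its center, so the transcript determines it.

\paragraph{Maximal independent set:}
Given a $T$-round algorithm, set $R=2T$, $\eps=1/(2R+2)$, and $m=\lceil C_0T^5\log^4T\rceil$ for a large constant $C_0$. Then $n=O(T^6\log^5T)$, and Theorem~\ref{thm:game} applies to the protocol of Lemma~\ref{lem:simulate}. The common output is independent in $H$, so it has at most $R+1$ vertices. In $H'$ it dominates at most $(R+1)(\eps m+3)<m$ vertices, a contradiction.

\paragraph{Coloring:}
Set $\eps=1/(4C)$ and $D=\lfloor\eps m\rfloor+3$. Add a public star with $D$ leaves, in which every node is its own cluster, and join one leaf to the center $1$. Now $n=\Theta(m\log m)$.

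Run the algorithm for $T$ rounds, telling it that $\Delta_c=D$. On inputs where this is false, replace any illegal or missing message or output by a default value. In two more phases, each player writes one bit that says whether its input contains a pair whose centers have the same color. Each player writes $O(Tm\log m)$ bits. So Theorem~\ref{thm:game} applies with $R=2T+2$ if $T$ is at most a small constant times $m/\log^4m=\Theta(n/\log^5n)$.

On the second input, the cluster graph has maximum degree exactly $D$. The coloring is therefore proper and uses at most $CD<0.9m$ colors, and no player finds a conflict. The first input has the same transcript, so it yields the same colors and again no player finds a conflict. This is impossible, because $H$ contains a clique with at least $0.9m$ vertices.
\end{proof}

\end{document}
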